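\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}\newcommand{\bT}{\mathbf T}
\newcommand{\hP}{\widehat{\mathbf P}}\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\hA}{\widehat A}\newcommand{\cE}{\mathcal E}\newcommand{\tR}{\widetilde R}
\newcommand{\eps}{\varepsilon}\newcommand{\ro}{\varnothing}
\newcommand{\dgr}{d_{\mathtt{gr}}}\newcommand{\Hol}{\mathtt{Hol}}
\newcommand{\geo}[2]{[\![#1,#2]\!]}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

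\title{\textbf{Scaling limit of the range of tree-valued branching random walks in heavy-tailed random environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching random walk indexed by a critical Galton--Watson tree conditioned to have $n$ vertices, with offspring distribution in the domain of attraction of an $\alpha$-stable law. The particles move as a null-recurrent, randomly biased walk on a supercritical Galton--Watson tree. We assume only that the limit of the additive martingale of this environment has mean one and is attracted to a $\kappa$-stable law, $\kappa\in(1,2]$. This covers critical biased walks on trees with infinite offspring variance, as well as subdiffusive randomly biased walks. We prove that, for almost every infinite environment, the rescaled range converges in the Gromov--Hausdorff--Prokhorov sense to a random compact real tree whose law depends only on $(\alpha,\kappa)$. We call it the $(\alpha,\kappa)$-stable cactus. Its Hausdorff dimension is $\frac{\alpha}{\alpha-1}\cdot\frac{\kappa}{\kappa-1}$. For $\kappa=2$ it is the reflected Brownian cactus. For $\kappa<2$ it is a new object, built from a Markov process that records the traps of the environment, and it has branch points of infinite degree.

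\medskip\noindent\textbf{Keywords} Branching random walks $\cdot$ Random environment $\cdot$ Scaling limit $\cdot$ Stable tree $\cdot$ Brownian cactus $\cdot$ Traps

\medskip\noindent\textbf{Mathematics Subject Classification} 60J80 $\cdot$ 60K37 $\cdot$ 60G52 $\cdot$ 60F17
\end{abstract}

\section{Introduction}

The sites visited by a tree-valued branching random walk (BRW) form a random subtree, and one may ask for its shape at large scales. For a critical BRW without drift on a regular tree, Duquesne, Khanfir, Lin \& Torri \cite{DKLT} showed that this shape is a reflected version of the Brownian cactus of Curien, Le Gall \& Miermont \cite{CLM}. Duquesne \& Rebei \cite{DR} extended this to general branching mechanisms. Duquesne \& Khanfir \cite{DK} obtained a quenched convergence to the Brownian cactus for the critical biased BRW on a Galton--Watson (GW) tree with an infinite line of ancestors. They require the offspring distribution of the environment to have a moment of order larger than $1+\frac{4\alpha}{\alpha-1}$, where $\alpha$ is the stability index of the genealogy. In all these works the height of a particle is diffusive, and the environment enters the limit only through a constant. Here we find the limit for environments that are too irregular to average out in this way.

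Let us describe the environment. For a finite word $x$ of positive integers, $|x|$ is its length and $\overleftarrow x$ its parent. We write $\ro$ for the empty word, $\preceq$ for the genealogical order and $x\wedge y$ for the last common ancestor. Let $(A_{xi})_{i\ge1}$, indexed by the words $x$, be i.i.d.\ sequences of nonnegative numbers with finitely many nonzero terms. Set
\[
c_\ro=1,\qquad c_{xi}=c_xA_{xi},\qquad D_x=\textstyle\sum_iA_{xi},\qquad \bT=\{x:c_x>0\}.
\]
The walk $(X_k)$ on $\bT$ jumps from $x$ to $xi$ with probability $A_{xi}/(1+D_x)$ and to $\overleftarrow x$ with probability $1/(1+D_x)$. At the root, the latter step crosses a loop: $\overleftarrow\ro=\ro$. This is the model of Lyons \& Pemantle \cite{LP}. When $\bE[D_\ro]=1$, the sums $M_k=\sum_{|x|=k}c_x$ form a martingale, whose limit we denote by $U$. We fix $\kappa\in(1,2]$ and assume
\begin{equation}\label{E}
\begin{cases}
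(\mathrm E_1):&\bE[D_\ro]=\bE[U]=1,\text{ and $\ro$ has two or more children with positive probability,}\\
(\mathrm E_2):&L(\theta):=\bE[U(1-e^{-\theta U})]\text{ is regularly varying at $0^+$ with index }\kappa-1.
\end{cases}
\end{equation}
Condition $(\mathrm E_2)$ says that $U$ is constant or in the domain of attraction of a $\kappa$-stable law. It holds for the critical biased walk on any supercritical GW tree whose offspring distribution is in such a domain, and in the usual diffusive and subdiffusive regimes of randomly biased walks (Example \ref{ex}).

To define the scaling, let $\hA_1,\hA_2,\dots$ be i.i.d.\ with $\bE[f(\hA_1)]=\bE[\sum_iA_if(A_i)]$, and set $V=\sum_{k\ge1}\hA_1\cdots\hA_k$, which is a.s.\ finite. For real $N\geq1$ define $\theta_N$ and $\ell_N$ by
\begin{equation}\label{scales}
c_*=\Gamma(\kappa)\,\bE\big[(1+V)^{\kappa-1}-V^{\kappa-1}\big],\qquad c_*\theta_NL(\theta_N)=\frac2N,\qquad \ell_N=\frac{N\theta_N}2=\frac1{c_*L(\theta_N)} .
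\end{equation}
They are monotone and regularly varying, with indices $-1/\kappa$ and $1-1/\kappa$.

Much is known about a single walk. In the diffusive case its height converges to a reflected Brownian motion: see Peres \& Zeitouni \cite{PZ}, Faraud \cite{Fa} and A\"id\'ekon \& de Raph\'elis \cite{AR}. For subdiffusive random biases, de Raph\'elis \cite{Ra} proved convergence to the $\kappa$-stable height process, and Qian \& Xiao \cite{QX} did so for regularly varying offspring distributions. These results do not determine the limit of a BRW when $\kappa<2$. Indeed the limiting height is not a Markov process, and the descendants of a particle all inherit the traps that lie between this particle and the root.

We now turn to the genealogy, for which we keep the setting of \cite{DK}. Let $\mu$ be a non-trivial, critical, aperiodic offspring distribution in the domain of attraction of an $\alpha$-stable law, $\alpha\in(1,2]$. Let $\tau_n$ be a GW($\mu$)-tree conditioned to have $n$ vertices, independent of the environment, and list its vertices $u_0,\dots,u_{n-1}$ in lexicographical order. Set $H^{(n)}_s=|u_{(n-1)s}|/a_n$ for $s\in[0,1]$, with linear interpolation. For a suitable $(1-\frac1\alpha)$-regularly varying sequence $(a_n)$, $H^{(n)}$ converges in law to the normalized excursion $H$ of the $\alpha$-stable height process (Duquesne \cite{Du}). The $\alpha$-stable tree $T_H$ is the quotient of $[0,1]$ by the pseudometric $d_H(s,t)=H_s+H_t-2\min_{[s,t]}H$. It is rooted at the class of $0$ and carries the image of Lebesgue measure.

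The BRW $(Y_u)_{u\in\tau_n}$ starts from $Y_\ro=\ro$, and each individual makes an independent step of the walk from the position of its parent. With $\mathcal R_n=\{Y_u:u\in\tau_n\}$ and $\dgr$ the graph distance, we set
\[
\boldsymbol\tau_n=\Big(\tau_n,\tfrac1{a_n}\dgr,\ro,\tfrac1n\textstyle\sum_{u}\delta_u\Big),\qquad
\boldsymbol{\mathcal R}_n=\Big(\mathcal R_n,\tfrac1{\ell_{a_n}}\dgr,\ro,\tfrac1n\textstyle\sum_u\delta_{Y_u}\Big).
\]
These belong to the space $\mathbb M$ of pointed measured compact metric spaces, equipped with the Gromov--Hausdorff--Prokhorov distance \cite{ADH}.

The limit of $\boldsymbol{\mathcal R}_n$ is constructed in Section \ref{profsec}. A limiting particle is described by a \emph{profile}, made of a height $h$ and a finite measure on $[0,h]$. The atoms of this measure are the traps between the particle and the root. Profiles evolve by a reversible Markov semigroup whose resolvent is explicit. We run this motion along the branches of $T_H$, starting from the empty profile, and we denote by $W_s$ the height of the particle labelled by $s\in[0,1]$. The process $W$ is continuous and is a function on $T_H$. With $\geo st$ the geodesic of $T_H$ between $s$ and $t$, we set
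\[
d_{H,W}(s,t)=W_s+W_t-2\min_{\geo st}W .
\]
The quotient $T_{H,W}$ of $[0,1]$ by this pseudometric, rooted and measured like $T_H$, is the \emph{$(\alpha,\kappa)$-stable cactus}. Its law depends only on $(\alpha,\kappa)$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{E} and let $\tau_n$ be as above. For almost every environment such that $\bT$ is infinite, conditionally given the environment,
\[
(\boldsymbol\tau_n,\boldsymbol{\mathcal R}_n)\xrightarrow[n\to\infty]{}(T_H,T_{H,W})\qquad\text{weakly on }\mathbb M^2 .
\]
\end{theorem}

No relation between $\alpha$ and $\kappa$ is needed. The next theorem describes the limit. The $\kappa$-stable height process is that of the branching mechanism $q\mapsto q^\kappa$ \cite{DL02}.

\begin{theorem}\label{geom}
Let $\alpha,\kappa\in(1,2]$.
\begin{itemize}
\item[$(i)$] Given $H$ and $s\in(0,1)$, the values of $W$ along $\geo0s$ form a $\kappa$-stable height process run up to time $H_s$. If $\kappa=2$, then $T_{H,W}$ is the reflected Brownian cactus of \cite{DKLT}, with distances multiplied by $\sqrt2$.
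\item[$(ii)$] Almost surely, $T_{H,W}$ has Hausdorff dimension $\dfrac{\alpha\kappa}{(\alpha-1)(\kappa-1)}$.
\item[$(iii)$] If $\kappa<2$, then a.s.\ $T_{H,W}$ has branch points of infinite degree distinct from its root.
\end{itemize}
\end{theorem}

In contrast with $(iii)$, the Brownian cactus branches in a binary way for every $\alpha$ \cite{DKLT}. Our proof also shows that under \eqref{E} the height $|X_{N\cdot}|/\ell_N$ of one walk converges to the $\kappa$-stable height process. This makes explicit the constant of \cite{Ra}, whose theorem we use only to identify the process in $(i)$. We work on a rooted tree because, for $\kappa<2$, the quenched statement fails on the tree with infinitely many ancestors of \cite{DK} (Remark \ref{inftree}). We do not study the counting measure of $\mathcal R_n$, nor the necessity of $(\mathrm E_2)$.

The proof in \cite{DK} applies a martingale central limit theorem to the harmonic coordinates of \cite{PZ}. Here these coordinates converge along a ray to a subordinator, and they become the state variable. We kill the walk at a geometric time. The probability that it descends a segment before being killed is then the inverse of a partition function of disjoint intervals, which converges to the Dol\'eans-Dade exponential of the subordinator. This yields a quenched strong convergence of resolvents. Such a convergence is stable under products, and it therefore passes through the branch points of the genealogy. Tightness comes from reversibility, which turns bounds on descents into bounds on ascents.

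\subsection*{Organization of the paper}
Section \ref{defsec} contains the preliminary estimates and defines the limit. Section \ref{walksec} is the core of the article: it proves the quenched convergence of the semigroup and a H\"older estimate. Theorems \ref{main} and \ref{geom} are derived in Section \ref{pfsec}. A stable limit theorem is postponed to the Appendix.

\section{Environment, killed walks and profiles: definitions, first results}\label{defsec}

From now on \eqref{E} is in force. The letters $C$ and $\gamma$ denote large and small positive deterministic constants, and $K$ denotes finite constants that may depend on the environment. They may all change from line to line. If $\Xi$ is a function of the environment, $\Xi_x$ is its value on the weighted subtree $\bT_x$ stemming from $x$. We write $P_x,E_x$ for the quenched law of the walk started at $x$, and $\mathtt Q$ for its transition operator. The walk is reversible with respect to $\pi(x)=c_x(1+D_x)$.

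\subsection{The environment.}
We have $U=\sum_{|x|=k}c_xU_x$. Since $\bP(U=0)<1$ is a fixed point of the offspring generating function, a.s.\ $U>0$ if and only if $\bT$ is infinite. Set $\psi_p=\bE[\sum_iA_i^p]$.

\begin{lemma}\label{conc}
Let $p\in(1,\kappa)$. Then $\|M_k\|_p\le\|U\|_p<\infty$ and $\psi_p<1$. For any function $\Xi$ of the environment and any $k\geq0$,
\begin{equation}\label{lln}
\Big\|\sum_{|x|=k}c_x\Xi_x-U\,\bE[\Xi]\Big\|_p\le C\psi_p^{k/p}\|\Xi\|_p .
\end{equation}
\end{lemma}
\pf We have $\bE[U;U>z]\le CL(1/z)$, so $\bE[U^p]<\infty$. Moreover $M_k$ is a conditional expectation of $U$. By $(\mathrm E_1)$, $\bE[U^p]=\bE[(\sum_iA_iU_i)^p]>\psi_p\bE[U^p]$. Given the first $k$ generations, the variables $\Xi_x-U_x\bE[\Xi]$, $|x|=k$, are i.i.d.\ and centered. So \eqref{lln} follows from the inequality $\bE|\sum\zeta_i|^p\le2\sum\bE|\zeta_i|^p$ of von Bahr \& Esseen \cite{BE} for independent centered variables. \cqfd

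We fix $p\in(1,\kappa)$. Note that $\bE[V^s]\le\sum_{k\geq1}\psi_{1+s}^k<\infty$ for $0<s<\kappa-1$.

\medskip\noindent\textbf{Many-to-one.} Define $\hP_n$ by $\hE_n[F(\bT,\xi_n)]=\bE[\sum_{|x|=n}c_xF(\bT,x)]$, and let $\xi_0,\dots,\xi_n$ be the ancestral line of $\xi_n$. Under $\hP_n$ the families of $\xi_0,\dots,\xi_{n-1}$, each with its marked child, are i.i.d., and the weight of the marked child is distributed as $\hA_1$. The subtrees of the unmarked children and of $\xi_n$ are independent copies of the environment (Lyons \cite{Ly}).

\begin{example}\label{ex}
\textbf{(a)} Let $\nu$ be an offspring distribution with mean $\mathtt m>1$, and give each child the weight $1/\mathtt m$. This is the critical biased walk. Suppose that $\Psi(s)=\sum_k\nu(k)((1-s)^k-1+ks)$ is regularly varying at $0^+$ with index $\kappa$; that is, $\nu$ is degenerate or attracted to a $\kappa$-stable law. Then $(\mathrm E_1)$ holds by the Kesten--Stigum theorem. As in \cite{BD}, $\varphi(\theta)=\bE[e^{-\theta U}]-1+\theta$ satisfies $\varphi(\mathtt m\theta)=\mathtt m\varphi(\theta)+\Psi(\theta-\varphi(\theta))$. Iterating gives $\varphi\sim\Psi/(\mathtt m^\kappa-\mathtt m)$. Since $L=\varphi'$, the monotone density theorem yields $(\mathrm E_2)$ and
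\[
c_*\theta L(\theta)\sim\frac{\Gamma(\kappa+1)}{\mathtt m(\mathtt m-1)^{\kappa-1}}\,\Psi(\theta).
\]
\textbf{(b)} If $\psi_1=1$, $\psi_2<1$ and $\bE[D_\ro^2]<\infty$, then $\bE[U^2]<\infty$, \eqref{E} holds with $\kappa=2$, and $\ell_N^2\sim N/(2\bE[U^2])$.

\noindent\textbf{(c)} Suppose that $\psi_1=\psi_\kappa=1$, that $\bE[D_\ro^\kappa+\sum_iA_i^\kappa\log^+A_i]<\infty$, and that the $\log A_i$ are non-lattice. Then $\bE[U]=1$ and $z^\kappa\bP(U>z)$ has a positive finite limit (Liu \cite{Liu}), so \eqref{E} holds. This is the setting of \cite{Ra}. Binary trees with i.i.d.\ log-normal weights realize every $\kappa\in(1,2]$.
\end{example}

\subsection{Killed walks.}
Let $\eps>0$ and let $G$ be an independent time with $P(G=k)=\eps(1+\eps)^{-k-1}$, $k\geq0$. We say that the walk is killed at $X_G$. Let $\beta_x$ be the probability that the walk started at $x$ is killed before it crosses the edge from $x$ to $\overleftarrow x$. Splitting according to the first step gives
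\begin{equation}\label{rec}
\beta_x=\frac{b_x}{1+b_x},\qquad b_x=\eps(1+D_x)+\sum_iA_{xi}\beta_{xi} .
\end{equation}
In the same way, by induction on $|y|-|x|$, for $y\succeq x$,
\begin{equation}\label{kill}
P_x\big(\text{killed at $y$ before crossing from $x$ to }\overleftarrow x\big)=\eps\,\frac{\pi(y)}{c_x}\prod_{x\preceq z\preceq y}\frac1{1+b_z}.
\end{equation}
Let $u(x)=\prod_{z\preceq x}(1+b_z)^{-1}$, the probability that the walk started at $x$ crosses the loop before it is killed. Let $\tR f(x)$ be the expectation under $P_x$ of $f(X_G)$ on the complementary event. Then
\begin{equation}\label{root}
\tR f(\ro)=\eps\sum_y\pi(y)u(y)f(y),\qquad E_x[f(X_G)]=\tR f(x)+u(x)\frac{\tR f(\ro)}{\beta_\ro}.
\end{equation}
Set $\vartheta(\eps)=\bE[\beta_\ro]$. Estimates like the following go back to Hu \& Shi \cite{HS}; see also Rousselin \cite{Ro}.

\begin{lemma}\label{beta}
For small $\eps$ we have $\eps^{1-\gamma}\le\vartheta\le\sqrt{2\eps}$, $\|b_\ro\|_p\le C\vartheta$ and $\bE|\beta_\ro-\vartheta U|\le\eps^\gamma\vartheta$.
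\end{lemma}
\pf By \eqref{rec}, $2\eps=\bE[b_\ro-\beta_\ro]=\bE[b_\ro\beta_\ro]$, and this lies between $\vartheta^2$ and $\bE[b_\ro^p]$. Let $k=\lceil\log^2\eps\rceil$. Iterating \eqref{rec},
\[
\beta_\ro\le b_\ro\le b^*:=\eps\sum_{|x|<k}\pi(x)+\sum_{|x|=k}c_x\beta_x,\qquad \bE[b^*-\beta_\ro]=2k\eps .
\]
By Lemma \ref{conc}, $\|b^*-\vartheta U\|_p\le Ck\eps$. Hence $(2\eps)^{1/p}\le\|b_\ro\|_p\le C(\vartheta+k\eps)$, which forces $\vartheta\ge\eps^{1/p}/C$. Also $\bE|\beta_\ro-\vartheta U|\le Ck\eps$. All the claims follow. \cqfd

In particular a.s.\ $\beta_x\downarrow0$ as $\eps\downarrow0$ for every $x$, so the walk is recurrent.

\subsection{Profiles and the stable cactus.}\label{profsec}
A \emph{profile} is a pair $\sigma=(h,\rho)$, where $h\ge0$ and $\rho$ is a finite measure on $[0,h]$. We write $\sigma_{|t}=(t,\rho_{|[0,t]})$. The concatenation $\sigma\oplus\sigma'$ has height $h+h'$, and its measure is the sum of $\rho$ and of $\rho'$ shifted by $h$. Let $\Sigma$ be the subordinator with
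\[
\bE[e^{-z\Sigma_t}]=\exp\big(-tz^{\kappa-1}/\Gamma(\kappa)\big),
\]
so that $\Sigma_t=t$ when $\kappa=2$. Let $\Lambda=\int_0^\infty dh\,\bP\big((h,d\Sigma_{|[0,h]})\in\cdot\,\big)$.

For $\lambda>0$ \emph{we always write $q=\lambda^{1/\kappa}$}. With $\rho^c$ the diffuse part of $\rho$, set
\[
\cE_t=\cE_t^q(\sigma)=e^{q\rho^c([0,t])}\prod_{s\le t}\big(1+q\rho(\{s\})\big),\qquad\text{so that}\quad d\cE_t=q\,\cE_{t-}\,\rho(dt).
\]
If $\mathbf e$ is a standard exponential variable, then $(1+z)^{-1}=\bE[e^{-z\mathbf e}]$ and $\bE[\mathbf e^{\kappa-1}]=\Gamma(\kappa)$. The exponential formula for the jumps of $\Sigma$ thus gives $\bE[1/\cE_t^q(\Sigma)]=\exp(-tq^{\kappa-1})$. Therefore $r_\lambda=q^{\kappa-1}/\cE_h^q$ is the density of a probability measure $\Lambda_\lambda=r_\lambda\Lambda$. We define a Markov kernel by
\begin{equation}\label{R}
R_\lambda f(\sigma)=\frac1{\cE_h}\int_{(0,h]}\Lambda_\lambda\big(f(\sigma_{|t}\oplus\cdot\,)\big)\,d\cE_t+\frac1{\cE_h}\Lambda_\lambda(f).
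\end{equation}
In words, the particle descends and gets past a trap of size $z$ with probability $1/(1+qz)$. It keeps the trap where it stops, and then climbs along an independent profile with law $\Lambda_\lambda$.

\begin{proposition}\label{exist}
There is a unique strongly continuous semigroup $(Q_t)$ of self-adjoint contractions of $L^2(\Lambda)$ such that $R_\lambda=\int_0^\infty\lambda e^{-\lambda t}Q_t\,dt$ for all $\lambda>0$. It preserves $[0,1]$-valued functions. For each $t>0$ there is a unique $\mathtt p_t\in L^2(\Lambda)$ with $R_1\mathtt p_t=Q_tr_1$.
\end{proposition}
\pf See Section \ref{semisec}. \cqfd

The function $\mathtt p_t$ is the density at time $t$ of the motion started from the empty profile. Uniqueness gives $\mathtt p_{t+s}=Q_t\mathtt p_s$.

\begin{definition}\label{defW}
Let $H$ be continuous on $[0,1]$, null at $0$ and $1$ and positive in between. Let $s_1,\dots,s_k\in(0,1)$ and let $z_1,\dots,z_k$ be positive rationals. The root and the $s_i$ span a finite subtree of $T_H$. Its vertices are these points and its branch points, and its root has a single child $v_0$. Let $z(v)$ be the sum of the $z_i$ such that $s_i$ projects to $v$. Starting from the leaves, define functions of $\sigma=(h,\rho)$ by
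\[
F_v=e^{-z(v)h}\prod_{v'\text{ child of }v}Q_{d_H(v,v')}F_{v'} .
\]
Given $H$, the law of $W$ is specified by $\bE[\exp(-\sum_iz_iW_{s_i})\,|\,H]=\langle\mathtt p_{d_H(0,v_0)},F_{v_0}\rangle$.
\end{definition}

These quantities depend continuously on $H$. Theorem \ref{snake} shows that they define a continuous process when $H$ is the stable excursion.

\section{Limit of the walk and of its semigroup}\label{walksec}

\subsection{Statement of the result, overview of its proof}
For $x\in\bT$ and $N\ge1$, and on the event $\{U>0\}$, we set
\[
\sigma^N_x=\Big(\frac{|x|}{\ell_N},\ \theta_N\sum_{z\preceq x}U_z\,\delta_{|z|/\ell_N}\Big),\qquad \Lambda^N=\frac{\pi}{2U\ell_N},\qquad R^N_\lambda=\lambda\big(\lambda+N(1-\mathtt Q)\big)^{-1}.
\]
The sums $\sum_{z\preceq x}U_z$ are the harmonic coordinates of \cite{PZ}. We have $R_\lambda^Nf(x)=E_x[f(X_G)]$ with $\eps=\lambda/N$.

A \emph{test function} is a function $\phi(h,\rho)=\exp(-ah-\int g\,d\rho)$ of the following kind. The number $a>0$ is rational. The function $g$ is either null, or positive, continuous, eventually constant and piecewise affine with finitely many rational nodes. Test functions form a countable family that is stable under products and generates the Borel $\sigma$-field. Their span $\mathcal A$ is therefore dense in $L^2(\Lambda)$. We write $\phi^N(x)=\phi(\sigma_x^N)$.

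We compare the spaces $L^2(\Lambda^N)$ with $L^2(\Lambda)$ as in Trotter \cite{Tr} and Kuwae \& Shioya \cite{KS}. We write $f_N\to f$ if for every $\delta>0$ there is $\phi\in\mathcal A$ such that $\|f-\phi\|<\delta$ and $\limsup_N\|f_N-\phi^N\|<\delta$. Finally, $\Hol_{\eta,T}$ denotes the $\eta$-H\"older seminorm on $[0,T]$, and $|X_s|$ is interpolated linearly.

\begin{theorem}\label{walk}
For almost every environment with $U>0$, the following holds.
\begin{itemize}
\item[$(i)$] If $f_N\to f$ and $k_N/N\to t\ge0$, then $\mathtt Q^{k_N}f_N\to Q_tf$. If moreover $t>0$, then $E_\ro[f_N(X_{k_N})]\to\langle\mathtt p_t,f\rangle$.
\item[$(ii)$] For all $0<\eta<1-1/\kappa$ and $r,T\ge1$, we have $\sup_NE_\ro[\Hol_{\eta,T}(|X_{N\cdot}|/\ell_N)^r]<\infty$.
\end{itemize}
\end{theorem}

Part $(ii)$ is proved in Section \ref{holsec}. Part $(i)$ is derived in Section \ref{semisec} from the next proposition, whose proof occupies Sections \ref{spinesec} and \ref{ressec}.

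\begin{proposition}\label{res}
Let $\lambda>0$ and $\eps=\lambda/N$. Almost surely on $\{U>0\}$, for all test functions $\phi,\phi'$ and all $k\in\{0,1,2\}$, as $N\to\infty$,
\[
\int\phi'^N(R_\lambda^N\phi^N)^k\,d\Lambda^N\to\int\phi'(R_\lambda\phi)^k\,d\Lambda,\qquad R^N_\lambda\phi^N(\ro)\to\Lambda_\lambda(\phi),\qquad\frac{\beta_\ro}{\theta_N}\to qU .
\]
\end{proposition}

\subsection{The killed walk along the spine}\label{spinesec}
We work under $\hP_n$. For $l<n$, the symbol $\sum_v$ denotes a sum over the children $v\ne\xi_{l+1}$ of $\xi_l$, and we set
\[
\hA_l=A_{\xi_{l+1}},\qquad B_l=\sum_vA_vU_v,\qquad B^\eps_l=\eps(1+D_{\xi_l})+\sum_vA_v\beta_v .
\]
These triples are i.i.d.\ and independent of $\bT_{\xi_n}$. We also set $B_n^\eps=b_{\xi_n}$. An integer interval $[i,l]$ receives the weights
\[
w_{i,l}=\hA_i\cdots\hA_{l-1}B_l\quad(l<n),\qquad w^\eps_{i,l}=\hA_i\cdots\hA_{l-1}B^\eps_l\quad(l\le n).
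\]
Let $V_l=\sum_{i<l}\hA_i\cdots\hA_{l-1}$, which is stochastically smaller than $V$. For $I=[m,m')\subset[0,n)$, let $S_I$ be the sum of the $w_{i,l}$ over $[i,l]\subset I$. Since $U_{\xi_l}=B_l+\hA_lU_{\xi_{l+1}}$, we have
\begin{equation}\label{bdry}
0\le\sum_{k\in I}U_{\xi_k}-S_I\le V_{m'}U_{\xi_{m'}},\qquad\sum_{i<m'\le l<n}w_{i,l}\le V_{m'}U_{\xi_{m'}} .
\end{equation}
The right-hand sides are tight uniformly in $m'$ and $n$, because $\hE_n[U_{\xi_k}^{p-1}]=\bE[M_{n-k}U^{p-1}]\le\bE[U^p]$.

\begin{lemma}\label{stable}
If $\theta\to0$ and $nc_*L(\theta)\to t$, then $\theta S_{[0,n)}\to\Sigma_t$ in law.
\end{lemma}
\pf See the Appendix. \cqfd

Given nonnegative weights on the subintervals of $I$, their \emph{partition function} is the sum, over all families of pairwise disjoint subintervals, of the product of their weights. The empty family counts for $1$. The derivative of the partition function with respect to one weight is at most the partition function itself. Hence
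\begin{equation}\label{lip}
\text{its logarithm is a $1$-Lipschitz function of the weights for the $\ell^1$ norm.}
\end{equation}
Let $Z_I$ be the partition function of the weights $w^\eps$.

\begin{lemma}\label{rods}
For $0\le m\le n$ we have $\prod_{k=m}^n(1+b_{\xi_k})=Z_{[m,n]}$.
\end{lemma}
\pf Set $Z_m=Z_{[m,n]}$ and $Z_{n+1}=1$. Then $Z_m=Z_{m+1}+Z'_m$, where $Z'_m=\sum_{l\ge m}w^\eps_{m,l}Z_{l+1}$ collects the families that cover $m$. Also $Z'_m=B_m^\eps Z_{m+1}+\hA_mZ'_{m+1}$ for $m<n$. We claim that $Z'_m/Z_{m+1}=b_{\xi_m}$. This is clear for $m=n$. If it holds for $m+1$, then $Z'_{m+1}/Z_{m+1}=\beta_{\xi_{m+1}}$, and \eqref{rec} gives it for $m$. \cqfd

Now let $\eps\to0$. Let $\theta=\theta(\eps)$ satisfy $\vartheta(\eps)/\theta\to q\in(0,\infty)$, set $\ell=1/(c_*L(\theta))$, and assume that $n/\ell\to h\in(0,\infty)$. We first record that for every $\gamma>0$,
\begin{equation}\label{small}
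\eps^\gamma\theta\sum_{l<n}(1+V_l)(1+D_{\xi_l})\to0\quad\text{in probability.}
\end{equation}
Indeed, for $s<\kappa-1$ the sum has an $s$-th moment at most $Cn=\theta^{1-\kappa+o(1)}$, since $V_l$ and $D_{\xi_l}$ are independent and $\hE_n[D_{\xi_l}^s]=\bE[M_1^{1+s}]<\infty$. As $\eps\le\theta$, it suffices to take $s$ close to $\kappa-1$.

We cut $[0,n)$ into $J$ \emph{blocks} $I_j=[n_{j-1},n_j)$, where $n_j=\lfloor jn/J\rfloor$, and we set
\[
t_j=\frac{jh}J,\qquad\Delta_j=\theta S_{I_j},\qquad\Upsilon_j=\theta^2\sum_{[i,l]\subset I_j}w_{i,l}\,S_{[l+1,n_j)} .
\]
The $\Delta_j$ are independent. By Lemma \ref{stable} they converge in law to the increments $\Sigma_{t_j}-\Sigma_{t_{j-1}}$. We write $F\approx F'$ if $\lim_{J\to\infty}\limsup_{\eps\to0}\hP_n(|F-F'|>\delta)=0$ for all $\delta>0$.

\begin{lemma}\label{blocks}
Let $w^*_{i,l}=q\theta w_{i,l}$ if $[i,l]$ lies in a block, and $w^*_{i,l}=0$ otherwise.
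\begin{itemize}
\item[$(i)$] For fixed $J$, $\sum_{0\le i\le l\le n}|w^\eps_{i,l}-w^*_{i,l}|\to0$ in probability.
\item[$(ii)$] $\sum_j\Upsilon_j\approx0$.
\item[$(iii)$] $\sum_j\big|\log(Z_{[n_{j-1},n]}/Z_{[n_j,n]})-\log(1+q\Delta_j)\big|\approx0$. Moreover $Z_{[n,n]}\approx1$ and $Z_{[0,n]}/Z_{[0,n)}\approx1$.
\end{itemize}
\end{lemma}
\pf $(i)$ The intervals with $l=n$ contribute $(1+V_n)b_{\xi_n}$, which tends to $0$. Next,
\[
\sum_{i\le l<n}|w^\eps_{i,l}-\vartheta w_{i,l}|=\sum_{l<n}(1+V_l)|B^\eps_l-\vartheta B_l| .
\]
Condition on the weights of the children of $\xi_0,\dots,\xi_{n-1}$ and on the spine. By Lemma \ref{beta}, $|B^\eps_l-\vartheta B_l|$ has conditional mean at most $C\eps^\gamma\theta(1+D_{\xi_l})$. So the sum tends to $0$ by \eqref{small}. We may replace $\vartheta$ by $q\theta$ because $\theta S_{[0,n)}$ is tight. Finally, by \eqref{bdry}, the intervals that meet two blocks have total $\theta w$-weight tending to $0$.

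$(ii)$ Let $\zeta_l=\theta\sum_{i\le l}w_{i,l}$, so that $\sum_{l<n}\zeta_l=\theta S_{[0,n)}$. Fix $m>0$. On the event $\{\theta S_{[0,n)}\le m\}$,
\[
\sum_j\Upsilon_j\le\sum_j\sum_{l\in I_j}\zeta_l\mathbf 1_{\{\zeta_0+\dots+\zeta_l\le m\}}\big(m\wedge\theta S_{[l+1,n_j)}\big).
\]
The last factor is independent of $\zeta_0,\dots,\zeta_l$. So the mean of the right-hand side is at most $m\,\hE_n[m\wedge\theta S_{[0,\lceil n/J\rceil)}]$, which tends to $m\,\bE[m\wedge\Sigma_{h/J}]$. Let $J\to\infty$ and then $m\to\infty$.

$(iii)$ By $(i)$ and \eqref{lip}, we may use the weights $w^*$ in all the partition functions. These then factorize over the blocks. Singling out the two leftmost intervals of a family shows that the factor of $I_j$ lies between $1+q\Delta_j$ and $1+q\Delta_j+q^2\Upsilon_je^{q\Delta_j}$. We conclude by $(ii)$ and the tightness of $\sum_j\Delta_j$. \cqfd

We use these approximations through the following principle. Let $F$ be bounded and suppose that $F\approx F_J(\Delta_1,\dots,\Delta_J)$, where the $F_J$ are continuous and uniformly bounded. Suppose that $F_J$, evaluated at the increments of $\Sigma$, converges a.s.\ to $F_\infty$ as $J\to\infty$. Since $D_{\xi_n}$ has mean one and is independent of the $\Delta_j$,
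\begin{equation}\label{principle}
\hE_n[F]\to\bE[F_\infty]\qquad\text{and}\qquad\hE_n[(1+D_{\xi_n})F]\to2\,\bE[F_\infty].
\end{equation}
For instance, $u(\xi_n)=1/Z_{[0,n]}\approx\prod_j(1+q\Delta_j)^{-1}$, and here $F_\infty=1/\cE^q_h(\Sigma)$.

\begin{lemma}\label{time}
Fix $\lambda>0$ and let $\eps=\lambda/N$. Then $\vartheta(\eps)\sim\lambda^{1/\kappa}\theta_N$. Moreover $\hE_n[1/Z_{[0,n)}]\le Ce^{-\gamma n/\ell_N}$ for all $n\geq0$ and $N\ge1$.
\end{lemma}
\pf Apply the above with $\theta=\vartheta(\eps)$ and $q=1$. For $n=\lceil\ell\rceil$ we get $\hE_n[1/Z_{[0,n)}]\to e^{-1}$. For adjacent intervals we have $Z_{I\cup I'}\ge Z_IZ_{I'}$, and the two factors are independent. Hence $\hE_n[1/Z_{[0,n)}]\le Ce^{-\gamma n/\ell}$ for all $n$ when $\eps$ is small. By \eqref{root}, \eqref{principle} and dominated convergence,
\[
\vartheta=\eps\sum_n\hE_n\big[(1+D_{\xi_n})u(\xi_n)\big]\sim2\eps\ell\int_0^\infty e^{-h}\,dh .
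\]
Thus $c_*\vartheta L(\vartheta)\sim2\eps$. By \eqref{scales}, $\vartheta\sim\theta_{N/\lambda}\sim\lambda^{1/\kappa}\theta_N$, and $\ell$ is of order $\ell_N$. For bounded $N$, use $Z_{[0,n)}\ge(1+\eps)^n$. \cqfd

\begin{remark}\label{inftree}
Consider the critical biased walk on the infinite GW tree of \cite{DK}. Its quenched probability of descending $n$ generations before time $G$ is distributed as $1/Z_{[1,n]}$ under $\hP_n$. When $n/\ell_N\to h$, this converges in law to $1/\cE_h^q(\Sigma)$, which is not constant if $\kappa<2$. So on that tree the quenched law of the height, at scale $\ell_N$, has no deterministic limit.
\end{remark}

\subsection{Proof of Proposition \ref{res}}\label{ressec}
From now on $\eps=\lambda/N$, $\theta=\theta_N$ and $\ell=\ell_N$. By Lemma \ref{time}, Section \ref{spinesec} applies with $q=\lambda^{1/\kappa}$. Note that $2\eps\ell=\lambda\theta$. For a test function $\phi$ with parameters $(a,g)$, set
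\[
\phi^{(t)}(h,\rho)=\exp\Big(-a(t+h)-\int g(t+s)\rho(ds)\Big),\qquad\phi^{N,m}(x)=\phi^{(m/\ell)}(\sigma_x^N).
\]
If $|x|=k$, then
\begin{equation}\label{mult}
\phi^{N,m}(\bT,xy)=\exp\Big(-\theta\sum_{z\prec x}g\big(\tfrac{m+|z|}\ell\big)U_z\Big)\,\phi^{N,m+k}(\bT_x,y).
\end{equation}

\noindent\textbf{Step 1: averaging.} Fix test functions $\phi,\phi'$ and $k_1,k_2\in\{0,1,2\}$. Set
\[
F^m=\phi'^{N,m}\,u^{k_1}\,(\tR\phi^{N,m})^{k_2},\qquad\Xi^m=\frac1{2\ell}\sum_y\pi(y)F^m(y).
\]
We claim that, uniformly in $m\geq0$,
\begin{equation}\label{avg}
\bE\big|\Xi^m-U\,\bE[\Xi^m]\big|\le CN^{-\gamma}.
\end{equation}
Since $F^m(y)\le e^{-a'|y|/\ell}$, Lemma \ref{conc} gives $\|\Xi^m\|_p\le C$. Let $k=\lceil\log^2N\rceil$ and $|x|=k$. A walk that has just left $\bT_x$ is killed before crossing the loop with probability $1-u(\overleftarrow x)\le\sum_{z\prec x}b_z$. Together with \eqref{mult}, this gives
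\[
|F^m(\bT,xy)-F^{m+k}(\bT_x,y)|\le Ce^{-a'|xy|/\ell}\sum_{z\prec x}1\wedge(b_z+\theta U_z).
\]
Let $i<k\le n$, and let $y_i$ be the ancestor of $y$ at height $i$. By H\"older's inequality and Lemma \ref{beta},
\[
\bE\Big[\sum_{|y|=n}\pi(y)\big(1\wedge(b_{y_i}+\theta U_{y_i})\big)\Big]\le\bE\big[(M_{n-i}+M_{n-i+1})(b_\ro+\theta U)^{p-1}\big]\le C\theta^{p-1}.
\]
Hence $\bE|\Xi^m-\sum_{|x|=k}c_x\Xi_x^{m+k}|\le Ck(\ell^{-1}+\theta^{p-1})$. By \eqref{lln}, $\bE|\Xi^m-U\bE[\Xi^{m+k}]|\le CN^{-\gamma}$. This bound also gives $|\bE[\Xi^m]-\bE[\Xi^{m+k}]|\le CN^{-\gamma}$, and \eqref{avg} follows.

\medskip\noindent\textbf{Step 2: the ascent.} Let $n/\ell\to h$ and $m/\ell\to t$. By \eqref{bdry} and the continuity of $g$,
\[
\phi^{N,m}(\xi_n)\approx\exp\Big(-a(t+h)-\sum_jg(t+t_j)\Delta_j\Big).
\]
Set $\bar\phi_N(m)=\bE[\tR\phi^{N,m}(\ro)]/\vartheta\in[0,1]$. By \eqref{root}, \eqref{principle} and dominated convergence,
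\begin{equation}\label{bar}
\bar\phi_N(m)\longrightarrow\frac\lambda q\int\frac{\phi^{(t)}}{\cE_h}\,d\Lambda=\Lambda_\lambda(\phi^{(t)})=:\bar\phi(t).
\end{equation}
The function $\bar\phi$ is continuous, and the convergence is locally uniform in $m/\ell$. By \eqref{root}, $\tR\phi^{N,m}(\ro)$ is $\lambda\theta$ times a variable of the type $\Xi^m$, with $k_1=1$ and $k_2=0$. So \eqref{avg} and Lemma \ref{beta} give, uniformly in $m$,
\begin{equation}\label{side}
\bE\big|\tR\phi^{N,m}(\ro)-\bar\phi_N(m)\beta_\ro\big|\le CN^{-\gamma}\theta .
\end{equation}

\noindent\textbf{Step 3: the descent.} Start the walk at $\xi_n$. For $i\le l\le n$, let $\mathsf q_{i,l}$ be the probability of the following event: before it is killed the walk reaches $\xi_i$ but does not cross from $\xi_i$ to its parent, and $X_G\wedge\xi_n=\xi_l$. By \eqref{kill} and Lemma \ref{rods},
\begin{equation}\label{qil}
\mathsf q_{i,l}=\frac{w^\eps_{i,l}}{Z_{[i+1,n]}}\prod_{k=i}^l\frac1{1+b_{\xi_k}}\le w^\eps_{i,l},\qquad\sum_{i\in I_j}\sum_{l\ge i}\mathsf q_{i,l}=\frac1{Z_{[n_j,n]}}-\frac1{Z_{[n_{j-1},n]}}.
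\end{equation}
Let $\chi_l=\theta\sum_{k\le l}g(k/\ell)U_{\xi_k}$. For $l<n$, by \eqref{kill} and \eqref{mult}, the mean of $\phi^N(X_G)$ given the above event is $B_l^\phi/B_l^\eps$, where
\[
B^\phi_l=\eps(1+D_{\xi_l})\phi^N(\xi_l)+e^{-\chi_l}\sum_vA_v\big(\tR\phi^{N,l+1}(\ro)\big)_v .
\]
Therefore
\[
\Big|\tR\phi^N(\xi_n)-\sum_{i\le l<n}\mathsf q_{i,l}\,e^{-\chi_l}\bar\phi_N(l+1)\Big|\le(1+V_n)b_{\xi_n}+\sum_{l<n}(1+V_l)\big|B_l^\phi-e^{-\chi_l}\bar\phi_N(l+1)B^\eps_l\big| .
\]
We bound $e^{-\chi_l}$ by $1$ and condition as in the proof of Lemma \ref{blocks} $(i)$. By \eqref{side} and \eqref{small}, the right-hand side tends to $0$ in probability.

By Lemma \ref{blocks} $(i)$ and \eqref{qil}, the intervals $[i,l]$ that do not lie in a block may be discarded. For $[i,l]\subset I_j$, \eqref{bdry} gives
\[
0\le\chi_{n_j-1}-\chi_l\le\|g\|_\infty\,\theta\big(S_{[l+1,n_j)}+V_{n_j}U_{\xi_{n_j}}\big).
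\]
Replacing $e^{-\chi_l}$ by $e^{-\chi_{n_j-1}}$ thus costs at most $q\|g\|_\infty\sum_j\Upsilon_j$, plus terms that vanish for fixed $J$. This is $\approx0$ by Lemma \ref{blocks} $(ii)$. In other words, a particle that stops in a trap keeps the whole trap. Up to errors $\approx0$ that are uniform in $j$, we may next replace $\chi_{n_j-1}$ by $\sum_{j'\le j}g(t_{j'})\Delta_{j'}$, and $\bar\phi_N(l+1)$ by $\bar\phi(t_j)$. Set $\cE^J_j=\prod_{j'\le j}(1+q\Delta_{j'})$. Then \eqref{qil} and Lemma \ref{blocks} $(iii)$ yield
\[
\tR\phi^N(\xi_n)\approx\frac1{\cE^J_J}\sum_{j=1}^J\cE^J_{j-1}\,q\Delta_j\,\exp\Big(-\sum_{j'\le j}g(t_{j'})\Delta_{j'}\Big)\bar\phi(t_j).
\]
Evaluate the right-hand side at the increments of $\Sigma$, and write the sum as an integral against $q\,d\Sigma_t$. If $t\in(t_{j-1},t_j]$ and $J\to\infty$, then $\cE^J_{j-1}\to\cE_{t-}$ and the sum in the exponential tends to $\int_{[0,t]}g\,d\Sigma$. By bounded convergence, the right-hand side converges a.s.\ to
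\[
\tR_\lambda\phi:=\frac1{\cE_h}\int_{(0,h]}e^{-\int_{[0,t]}g\,d\Sigma}\,\bar\phi(t)\,d\cE_t ,
\]
which is the first term of $R_\lambda\phi$ in \eqref{R}. By \eqref{principle} and dominated convergence in $h$,
\begin{equation}\label{mean}
\bE[\Xi^0]\longrightarrow\int\phi'\,\cE_h^{-k_1}(\tR_\lambda\phi)^{k_2}\,d\Lambda .
\end{equation}

\noindent\textbf{Step 4: almost sure convergence.} Let $N\to\infty$ along the powers of a rational $\varpi>1$. By \eqref{avg} and the Borel--Cantelli lemma, $\Xi^0$ converges a.s.\ to $U$ times the limit in \eqref{mean}. Likewise $\beta_\ro/\theta\to qU$ by Lemmas \ref{beta} and \ref{time}. By \eqref{root}, $R_\lambda^N\phi^N(\ro)\to\Lambda_\lambda(\phi)$ and
\[
R^N_\lambda\phi^N=\tR\phi^N+u\,R^N_\lambda\phi^N(\ro),\qquad\text{while}\qquad R_\lambda\phi=\tR_\lambda\phi+\cE_h^{-1}\Lambda_\lambda(\phi).
\]
Expanding the $k$-th power proves the proposition along this sequence.

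Now let $N\le N'\le\varpi N$ with $N$ large, and let $\delta$ denote quantities that tend to $0$ as $\varpi\downarrow1$. The ratios $\theta_{N'}/\theta_N$ and $\ell_{N'}/\ell_N$ are within $\delta$ of $1$. By the choice of $g$, so is $\log\phi^{N'}(x)/\log\phi^N(x)$, uniformly in $x$. Hence $|\phi^{N'}(x)-\phi^N(x)|\le\delta e^{-a|x|/(2\ell_N)}$. The two laws of $G$ are within $\delta$ in total variation, so $\|R^{N'}_\lambda\phi^{N'}-R^N_\lambda\phi^N\|_\infty\le\delta$. Finally $\beta_\ro$ is monotone in $\eps$. Letting $\varpi\downarrow1$ completes the proof. \cqfd

\subsection{Proofs of Proposition \ref{exist} and of Theorem \ref{walk} $(i)$}\label{semisec}
By Example \ref{ex}, environments satisfying \eqref{E} exist for every $\kappa$. Fix one for which Proposition \ref{res} holds for the finitely many values of $\lambda$ in use.

The case $k=0$ of that proposition gives $\|\phi^N\|\to\|\phi\|$ for $\phi\in\mathcal A$. The following facts are then direct consequences of the definition of $f_N\to f$.
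\begin{itemize}
\item Scalar products converge, and every $f\in L^2(\Lambda)$ is the limit of some sequence.
\item If $\|f_N\|\to\|f\|$ and $\langle f_N,\phi^N\rangle\to\langle f,\phi\rangle$ for all test functions $\phi$, then $f_N\to f$.
\end{itemize}
Moreover,
\begin{equation}\label{prod}
\text{if $f_N\to f$ and $f'_N\to f'$, all with values in $[0,1]$, then }f_Nf'_N\to ff'.
\end{equation}
Indeed $\|f_Nf'_N-\phi^N\phi'^N\|\le\|f_N-\phi^N\|+\|\phi\|_\infty\|f'_N-\phi'^N\|$, and similarly in the limit. It suffices to choose $\phi\in\mathcal A$ first and $\phi'\in\mathcal A$ afterwards.

\medskip\noindent\textbf{Resolvents.} Since $R_\lambda^N$ is self-adjoint, $\langle\phi',R_\lambda\phi\rangle=\langle\phi,R_\lambda\phi'\rangle$ for test functions. So the measure $\Lambda(d\sigma)R_\lambda(\sigma,d\sigma')$ is symmetric. Hence $R_\lambda$ preserves $\Lambda$ and is a self-adjoint contraction of $L^2(\Lambda)$. As $R^N_\lambda$ preserves $\Lambda^N$,
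\[
\int(1-\phi'^N)(R^N_\lambda\phi^N)^2\,d\Lambda^N\le\int\phi^N\,d\Lambda^N-\int\phi'^NR^N_\lambda\phi^N\,d\Lambda^N\longrightarrow\int(1-\phi')R_\lambda\phi\,d\Lambda .
\]
The limit is arbitrarily small for $\phi'=e^{-ah}$ with $a$ small. So $\|R_\lambda^N\phi^N\|\to\|R_\lambda\phi\|$, and therefore $R^N_\lambda\phi^N\to R_\lambda\phi$. Since these operators are contractions,
\begin{equation}\label{strong}
f_N\to f\quad\Longrightarrow\quad R^N_\lambda f_N\to R_\lambda f .
\end{equation}
In particular, the resolvent identity $\lambda'R_\lambda-\lambda R_{\lambda'}=(\lambda'-\lambda)R_\lambda R_{\lambda'}$ passes to the limit.

Let $\lambda\to\infty$. For $\Lambda$-a.e.\ $\sigma$ we have $\rho(\{h\})=0$, and $\cE_t/\cE_h\le(1+q\rho((t,h]))^{-1}\to0$ for every $t<h$. By scaling, the height and the mass of a profile with law $\Lambda_\lambda$ tend to $0$. So $R_\lambda\phi\to\phi$ a.e. Since $\|R_\lambda\phi\|\le\|\phi\|$, this also holds in $L^2(\Lambda)$. The Hille--Yosida theorem now provides the semigroup $(Q_t)$, and shows that $R_1$ is injective with dense range. The formula $Q_t=\lim_k(R_{k/t})^k$ shows that $Q_t$ preserves $[0,1]$-valued functions.

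\medskip\noindent\textbf{Semigroups.} By \eqref{strong} and polynomial approximation, $\Phi(R_1^N)f_N\to\Phi(R_1)f$ for every continuous $\Phi$ on $[0,1]$. We have $\mathtt Q^{k_N}R_1^N=\Phi_N(R_1^N)$, where $\Phi_N(z)=z(1-(z^{-1}-1)/N)^{k_N}$. The spectrum of $R_1^N$ lies in $[\frac1{1+2N},1]$. There $|\Phi_N(z)|\le z$, and so $\Phi_N(z)-ze^{-t(1/z-1)}\to0$ uniformly. Thus $\mathtt Q^{k_N}R_1^Nf_N\to Q_tR_1f$. Since $R_1$ has dense range, $\mathtt Q^{k_N}f_N\to Q_tf$.

\medskip\noindent\textbf{Starting from the root.} Let $t>0$ and $\eps=1/N$. Let $r^N$ and $\mathtt p^N$ be the densities of $X_G$ and $X_{k_N}$ under $P_\ro$ with respect to $\Lambda^N$. By \eqref{root}, $r^N=U\theta_Nu/\beta_\ro\le K$, so $\|r^N\|^2\le K$. By Proposition \ref{res}, $\langle r^N,f_N\rangle\to\langle r_1,f\rangle$ whenever $f_N\to f$. By reversibility, $P_\ro(X_{2k}=\ro)$ is nonincreasing in $k$, and
\[
\|\mathtt p^N\|^2=\frac{P_\ro(X_{2k_N}=\ro)}{\Lambda^N(\ro)}\le\frac{r^N(\ro)}{P(G\le2k_N,\ G\text{ even})}\le K .
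\]
Moreover $\langle\mathtt p^N,R_1^Nf_N\rangle=\langle r^N,\mathtt Q^{k_N}f_N\rangle\to\langle r_1,Q_tf\rangle$. Hence $|\langle r_1,Q_tf\rangle|\le K\|R_1f\|$ for all $f$. So there is a unique $\mathtt p_t\in L^2(\Lambda)$ with $R_1\mathtt p_t=Q_tr_1$. Using once more that $R_1$ has dense range, we get $\langle\mathtt p^N,f_N\rangle\to\langle\mathtt p_t,f\rangle$. \cqfd

\subsection{Quenched tightness: proof of Theorem \ref{walk} $(ii)$}\label{holsec}
By regular variation, we may take $T=1$ and $N$ an integer. Fix $\eta<\eta'<1-1/\kappa$ and an integer $r>1/(\eta'-\eta)$. For $j\ge0$ and $\eps=2^{-j}$, set
\[
\Xi^{(j)}=\ell_{2^j}^{-r}\sum_{y\ne\ro}|y|^{r-1}\pi(y)\prod_{\ro\prec z\preceq y}\frac1{1+b_z}.
\]
Lemmas \ref{rods} and \ref{time} give $\bE[\Xi^{(j)}]\le C$. Since $b_z\ge\eps$, we have $\|\Xi^{(j)}\|_p\le C2^{rj}$. By \eqref{lln}, the $L^p$ norms of $\sum_{|x|=k}c_x\Xi_x^{(j)}-U\bE[\Xi^{(j)}]$ are summable over the pairs $(j,k)$ with $k\ge j^2$. Also $\sum_j\ell_{2^j}^{-1}\sum_{|x|<j^2}c_x\Xi_x^{(j)}$ has finite mean. Therefore a.s.
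\begin{equation}\label{unif}
\sum_{|x|<m}c_x\Xi^{(j)}_x\le Km\qquad\text{for all }j\ge0\text{ and all integers }m\ge\ell_{2^j}.
\end{equation}

Let $h_m(x)=|x|\wedge m$, and let $t$ be an integer with $2^{j-1}<t\le2^j$. The walk started at $y$ hits an ancestor $x$ within $t$ steps with probability at most $e\prod_{x\prec z\preceq y}(1+b_z)^{-1}$. If $h_m(y)-h_m(X_t)=d>0$, it has hit $d$ strict ancestors of $y$ of height less than $m$. Hence
\[
\big(h_m(y)-h_m(X_t)\big)_+^r\le r\sum_{x\prec y,\ |x|<m}(|y|-|x|)^{r-1}\mathbf 1_{\{x\text{ is hit within $t$ steps}\}}.
\]
By reversibility, the positive and negative parts have the same total contribution under $\pi$. So \eqref{unif} gives
\[
\sum_y\pi(y)E_y\big[|h_m(X_t)-h_m(y)|^r\big]\le2re\,\ell_{2^j}^r\sum_{|x|<m}c_x\Xi_x^{(j)}\le Km\,\ell_t^r .
\]
Next take $\eps=1/N$. By \eqref{root} and Proposition \ref{res},
\[
\frac1N\sum_{s\le N}P_\ro(X_s=y)\le CP_\ro(X_G=y)\le\frac{C\pi(y)}{N\beta_\ro}\le K\frac{\pi(y)}{\ell_N}.
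\]
Potter's bounds give $\ell_t\le C\ell_N(t/N)^{\eta'}$ for $1\le t\le N$. Let $f_m$ be the linear interpolation of $s\mapsto h_m(X_{Ns})/\ell_N$. For $m\ge\ell_{2N}$ and $\delta\in\{\frac1N,\dots,1\}$ we obtain
\[
\int_0^{1-\delta}E_\ro\big[|f_m(s+\delta)-f_m(s)|^r\big]\,ds\le K\frac m{\ell_N}\,\delta^{\eta'r}.
\]
This extends to all $\delta\in(0,1)$, because $f_m$ is $N/\ell_N$-Lipschitz and $1/\ell_N\le CN^{-\eta'}$. The Garsia--Rodemich--Rumsey inequality \cite{GRR} states that
\[
\Hol_{\eta,1}(f)^r\le C\iint_{[0,1]^2}\frac{|f(s)-f(s')|^r}{|s-s'|^{2+\eta r}}\,ds\,ds' .
\]
It yields $E_\ro[\Hol_{\eta,1}(f_m)^r]\le Km/\ell_N$.

Finally, take $z$ large and $m=\lceil z\ell_N\rceil$. If $\Hol_{\eta,1}(f_m)<z$, the walk stays below level $m$ up to time $N$, and the truncation has no effect. Hence $P_\ro(\Hol_{\eta,1}(|X_{N\cdot}|/\ell_N)\ge z)\le Kz^{1-r}$. As $r$ is arbitrarily large, the proof is complete. \cqfd

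\section{Proofs of Theorems \ref{main} and \ref{geom}}\label{pfsec}

\subsection{Limit of the snake of the $\tau_n$-indexed BRW.}
We first treat deterministic ordered trees $\tau_n$ with $n$ vertices, with $H^{(n)}$ defined as in the introduction. We assume that, for some $\eta_0\in(0,1)$,
\begin{equation}\label{G}
a_n\to\infty,\qquad H^{(n)}\to H\text{ uniformly},\qquad\sup_n\Hol_{\eta_0,1}(H^{(n)})<\infty,
\end{equation}
where $H$ is as in Definition \ref{defW}. Since $|u_1|-|u_0|=1$, this forces $a_n\ge n^{\eta_0}/C$. We write $N=a_n$, and we let $W^{(n)}$ be the linear interpolation of $s\mapsto|Y_{u_{(n-1)s}}|/\ell_N$.

\begin{theorem}\label{snake}
For every environment as in Theorem \ref{walk} and every sequence satisfying \eqref{G}, $W^{(n)}$ converges in law in $\mathbf C([0,1],\mathbb R)$ to the process $W$ of Definition \ref{defW}. Almost surely, $W$ is H\"older continuous of every order less than $\eta_0(1-1/\kappa)$, and $W_s=W_t$ whenever $d_H(s,t)=0$.
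\end{theorem}
\pf For $i\le j$, $\dgr(u_i,u_j)$ differs from $|u_i|+|u_j|-2\min_{i\le k\le j}|u_k|$ by at most $2$. So the rescaled distances converge uniformly to $d_H$, and $\dgr(u_i,u_j)\le CN(|i-j|/n)^{\eta_0}$. Along each ancestral line, $Y$ is a walk started at $\ro$. Applying Theorem \ref{walk} $(ii)$ to the lines of $u$ and of $v$, we get
\[
E\big[\big||Y_u|-|Y_v|\big|^r\big]\le K\ell_N^r\big(\dgr(u,v)/N\big)^{\eta r},\qquad u,v\in\tau_n,
\]
for all $\eta<1-1/\kappa$ and $r\geq1$. Kolmogorov's criterion gives tightness and the H\"older regularity of the limit points.

Fix $s_i$ and $z_i$ as in Definition \ref{defW}, and consider the subtree of $\tau_n$ spanned by the root and the $u_{\lfloor ns_i\rfloor}$. Along a subsequence its shape is constant and its edge lengths, divided by $N$, converge. Contracting the edges of zero limiting length gives the tree of Definition \ref{defW}. The edge at the root has a positive limiting length, since $H>0$ on $(0,1)$. By the Markov property, the quenched Laplace transform of the variables $|Y_{u_{\lfloor ns_i\rfloor}}|/\ell_N$ is given by the recursion of that definition, with powers of $\mathtt Q$ in place of $(Q_t)$. We apply Theorem \ref{walk} $(i)$ along each edge and \eqref{prod} at each vertex. As $Q_0$ is the identity, the contracted edges play no role. So the Laplace transform converges to $\langle\mathtt p_{d_H(0,v_0)},F_{v_0}\rangle$, which identifies the limit.

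By Fatou's lemma, $E[|W_s-W_t|^r]\le Kd_H(s,t)^{\eta r}$. Consider the pairs $s,t\in2^{-k}\mathbb Z\cap[0,1]$ with $d_H(s,t)\le C2^{-k\eta_0}$. There are at most $4^{k+1}$ of them. Taking $r$ large, we see that the maximum of $|W_s-W_t|$ over these pairs tends to $0$ a.s.\ as $k\to\infty$. For $C$ large enough, every pair with $d_H(s,t)=0$ is a limit of such pairs. The last claim follows by continuity. \cqfd

\subsection{Proof of Theorem \ref{main}}
The path of $Y$ along $\geo uv$ passes through $Y_u\wedge Y_v$, so $\min_{\geo uv}|Y|\le|Y_u\wedge Y_v|$. The next lemma gives an approximate converse. It adapts an argument of \cite{DK} to random biases.

\begin{lemma}\label{close}
Let $k=\lceil\log^2n\rceil$. For almost every environment and any trees $\tau_n$ with $n$ vertices, with quenched probability tending to one,
\[
|Y_u\wedge Y_v|\le k+\min_{\geo uv}|Y|\qquad\text{for all }u,v\in\tau_n .
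\]
\end{lemma}
\pf Call $y\in\bT$ \emph{bad} if $k\le|y|\le n$ and $c_y>n^{-4}c_x$, where $x$ is the ancestor of $y$ at distance $k$. By the many-to-one formula and Markov's inequality, the $\pi$-measure of the bad vertices has mean at most $2n^{1+4(p-1)}\psi_p^k$. So it is a.s.\ $o(1/n)$. By reversibility $P_\ro(X_s=y)\le\pi(y)$. Hence the BRW avoids the bad vertices with probability tending to one.

Suppose that the inequality fails for $u,v$, and let $m=\min_{\geo uv}|Y|$. By symmetry we may assume that this minimum is attained on $\geo{u\wedge v}u$. Let $w$ be the last vertex of this segment where it is attained, and let $w'$ be the child of $w$ towards $u$. Let $y$ be the ancestor of $Y_u\wedge Y_v$ at height $m+1+k$. Then $x=Y_{w'}$ is the ancestor of $y$ at distance $k$. Along $\geo{w'}u$, the BRW hits $y$ before $\overleftarrow x$. Moreover $y=Y_{v'}$ for some $v'\in\geo wv$, and $v'$ does not descend from $w'$.

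Fix such a triple $(w',u,v')$. Given $Y_{w'}=x$ and $Y_{v'}=y$, the BRW along $\geo{w'}u$ is a walk started at $x$. By the gambler's ruin formula, it hits $y$ before $\overleftarrow x$ with probability at most $c_x^{-1}/\sum_{x\preceq z\preceq y}c_z^{-1}\le c_y/c_x$. This is at most $n^{-4}$ if $y$ is not bad. There are at most $n^3$ triples, and the lemma follows. \cqfd

Fix an environment for which Theorem \ref{walk} and Lemma \ref{close} hold, and trees satisfying \eqref{G}. By Skorokhod's representation theorem, we may assume that $W^{(n)}\to W$ uniformly.

Let $i_n/n\to s$ and $j_n/n\to t$. We claim that
\begin{equation}\label{mins}
\frac1{\ell_N}\min_{\geo{u_{i_n}}{u_{j_n}}}|Y|\longrightarrow\min_{\geo st}W .
\end{equation}
A point $s'$ lies on $\geo st$ if and only if $d_H(s,s')+d_H(s',t)=d_H(s,t)$, and it is then determined in $T_H$ by $d_H(s,s')$. So every limit point of the rescaled indices of vertices of the discrete geodesics lies on $\geo st$. Conversely, every point of $\geo st$ is $d_H$-equivalent to such a limit point: choose vertices at the corresponding distance from $u_{i_n}$. Since $W$ is continuous and respects this equivalence, \eqref{mins} follows.

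The geodesic $\geo st$ is contained in the projection of $[s,t]$, so
\begin{equation}\label{osc}
d_{H,W}(s,t)\le2\max_{s',t'\in[s,t]}|W_{s'}-W_{t'}| .
\end{equation}
In particular the pseudometric $d_{H,W}$ is continuous. Since $\log^2n=o(\ell_N)$, \eqref{mins} and Lemma \ref{close} give
\[
\sup_{s,t\in[0,1)}\Big|\frac1{\ell_N}\dgr\big(Y_{u_{\lfloor ns\rfloor}},Y_{u_{\lfloor nt\rfloor}}\big)-d_{H,W}(s,t)\Big|\longrightarrow0\quad\text{in probability.}
\]
The common parametrization by $[0,1]$ thus gives a correspondence between $\mathcal R_n$ and $T_{H,W}$ that matches the roots and has vanishing distortion. Lebesgue measure gives a coupling of the two measures that is carried by this correspondence. Hence $\boldsymbol{\mathcal R}_n\to T_{H,W}$ in $\mathbb M$. In the same way $\boldsymbol\tau_n\to T_H$.

It remains to consider conditioned GW trees. Marzouk \cite[Lemma 1]{Ma} proves that for every $\eta_0<1-1/\alpha$, the variables $\Hol_{\eta_0,1}(H^{(n)})$ are tight. From any subsequence we may thus extract one along which $(H^{(n)},\Hol_{\eta_0,1}(H^{(n)}))$ converges in law. By Skorokhod's theorem, we may assume that \eqref{G} holds a.s.\ along it. The set of environments that we use does not depend on the trees. So we may apply the above conditionally given the trees, and Theorem \ref{main} follows by dominated convergence. \cqfd

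\subsection{Proof of Theorem \ref{geom}}
For $\iota\in(1,2]$, let $\mathsf H^\iota$ be the $\iota$-stable height process. We use the following facts from Duquesne \& Le Gall \cite[Chapters 1 and 3]{DL02}.
\begin{itemize}
\item $\mathsf H^\iota$ is self-similar with index $1-1/\iota$.
\item If $\mathbf e$ is an independent standard exponential time, then $\mathsf H^\iota_{\mathbf e}$ is standard exponential.
\item For $0<r\le t$, $\mathsf H^\iota_t-\min_{[t-r,t]}\mathsf H^\iota$ has the law of $\mathsf H_r^\iota$.
\item The excursion measure of $\mathsf H^\iota$ is invariant under time reversal.
\end{itemize}

$(i)$ By Theorem \ref{walk}, $|X_{N\cdot}|/\ell_N$ converges in quenched law to a continuous process $\mathsf W$, whose marginals are given by $(\mathtt p_t)$ and $(Q_t)$. Its law depends only on $\kappa$. By Definition \ref{defW}, it is also the law of $W$ along $\geo0s$.

If $\kappa=2$, a profile is determined by its height and $\cE_t=e^{qt}$. Then \eqref{R} is the resolvent of $\sqrt2|B|$, with $B$ a standard Brownian motion. So $W/\sqrt2$ is the absolute value of the Brownian motion indexed by $T_H$, and both claims follow.

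If $\kappa<2$, choose a binary log-normal environment as in Example \ref{ex} (c). By de Raph\'elis \cite[Theorem 1]{Ra}, $|X_{N\cdot}|/N^{1-1/\kappa}$ converges in quenched law to a multiple of $\mathsf H^\kappa$. His convention at the root adds one step per crossing of the loop. This is immaterial, since the mean number of crossings up to time $N$ is $O(1/\theta_N)=o(N)$. Hence $\mathsf W$ is a multiple of $\mathsf H^\kappa$ in law. By Proposition \ref{res}, $\mathsf W_{\mathbf e}$ has the law of the height under $\Lambda_1$, which is standard exponential. So the multiple is $1$.

$(ii)$ By \eqref{osc} and Theorem \ref{snake}, the projection $[0,1]\to T_{H,W}$ is H\"older continuous of every order less than $(1-1/\alpha)(1-1/\kappa)$. This gives the upper bound.

For the lower bound, self-similarity gives $\bP(\mathsf H_1^\iota\le z)\,\bP(\mathbf e\le1)\le\bP(\mathsf H^\iota_{\mathbf e}\le z)\le z$. By the Borel--Cantelli lemma along dyadic values of $r$, for fixed $t,\delta>0$, almost surely
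\begin{equation}\label{low}
\mathsf H^\iota_t-\min_{[t-r,t]}\mathsf H^\iota\ge r^{1-1/\iota+\delta}\qquad\text{for all small }r.
\end{equation}
Take $\iota=\alpha$. By Fubini's theorem, scaling and time reversal, the excursion $H$ satisfies \eqref{low} on both sides of Lebesgue-almost every $s$. Fix such an $s$ and a small $r$, and set $r'=r^{1-1/\alpha+\delta}$. If $|t-s|\ge r$, the geodesic $\geo st$ contains the last segment of length $r'$ of $\geo0s$. By $(i)$, and by \eqref{low} with $\iota=\kappa$ at time $H_s$, a.s.\ for all small $r$ and all such $t$,
\[
d_{H,W}(s,t)\ge W_s-\min_{\geo st}W\ge(r')^{1-1/\kappa+\delta}.
\]
So the open ball of $T_{H,W}$ with center $s$ and radius $r^{(1-1/\alpha+\delta)(1-1/\kappa+\delta)}$ has mass at most $2r$. This holds a.s.\ for almost every $s$. The mass distribution principle, followed by $\delta\downarrow0$, gives the lower bound.

$(iii)$ By $(i)$, the image of $\geo0{1/2}$ in $T_{H,W}$ is isometric to the real tree coded by $\mathsf H^\kappa$ on $[0,H_{1/2}]$. This interval contains complete excursions of $\mathsf H^\kappa$. When $\kappa<2$, each of them codes a stable tree, which has branch points of infinite degree at positive height \cite[Theorem 4.6]{DL05}. \cqfd

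\appendix
\section{Proof of Lemma \ref{stable}}
Stable limits with constants of this form are known for affine recursions under Kesten's conditions: see Bartkiewicz, Jakubowski, Mikosch \& Wintenberger \cite{BJMW}. We give a direct proof under $(\mathrm E_2)$, which includes the case $\kappa=2$.

Extend $(\hA_l,B_l)$ to an infinite i.i.d.\ sequence and set $\widehat U_i=\sum_{l\ge i}w_{i,l}$. Size-biasing the identity $U=\sum_iA_iU_i$ shows that the size-biased law of $U$ is preserved by the random map $z\mapsto B_0+\hA_0z$. Since $\hA_0\cdots\hA_n\to0$, it is the law of $\widehat U_0$. Thus $\bE[e^{-z\widehat U_0}]=1-L(z)$.

Let $y_n=\bE[\exp(-\theta\sum_{i<n}\widehat U_i)]$. We have $\sum_{i<n}\widehat U_i=S_{[0,n)}+V_n\widehat U_n$, and $\widehat U_n$ is independent of $(S_{[0,n)},V_n)$. So $\bE[e^{-\theta S_{[0,n)}}]-y_n\to0$ uniformly in $n$ as $\theta\to0$, and
\[
y_n-y_{n+1}=\bE\Big[e^{-\theta S_{[0,n)}}\big(L(\theta(1+V_n))-L(\theta V_n)\big)\Big].
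\]
The function $L$ is increasing and concave with $L(0)=0$, so $(L(\theta(1+v))-L(\theta v))/L(\theta)$ lies in $[0,1]$. By $(\mathrm E_2)$, it converges locally uniformly on $[0,\infty)$ to the bounded, uniformly continuous function $\mathsf k(v)=(1+v)^{\kappa-1}-v^{\kappa-1}$.

Fix $r$. For $n\ge r$, set $V'_n=\sum_{n-r\le i<n}\hA_i\cdots\hA_{n-1}$, which is independent of $S_{[0,n-r)}$. Uniformly in $n$, the difference $V_n-V_n'$ tends to $0$ in probability as $r\to\infty$. For fixed $r$, the differences $S_{[0,n)}-S_{[0,n-r)}$ are tight. We may therefore replace $V_n$ by $V'_n$ and $S_{[0,n)}$ by $S_{[0,n-r)}$, and factorize the expectation. With $\bar{\mathsf k}=\bE[\mathsf k(V)]=c_*/\Gamma(\kappa)$, this gives
\[
\lim_{r\to\infty}\ \limsup_{\theta\to0}\ \sup_{n\ge r}\Big|\frac{y_n-y_{n+1}}{L(\theta)}-\bar{\mathsf k}\,y_n\Big|=0 .
\]
For $n<r$ we have $0\le y_n-y_{n+1}\le L(\theta)$. Summing these errors shows that $y_n-(1-\bar{\mathsf k}L(\theta))^n\to0$ whenever $nL(\theta)$ stays bounded. Applying this with $z\theta$ in place of $\theta$ gives $\bE[e^{-z\theta S_{[0,n)}}]\to\exp(-tz^{\kappa-1}/\Gamma(\kappa))$ for every $z>0$. \cqfd

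\end{document}
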